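\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Cay}{\mathcal C}
\newcommand{\wh}{\widehat}
\newcommand{\tk}{\tilde\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Level spacing and absolutely continuous spectrum]{Level spacing and absolutely continuous spectrum for one-dimensional Dirac and Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the absolutely continuous spectrum of an arbitrary half-line Dirac operator, Schr\"odinger operator or canonical system is determined by triples of consecutive eigenvalues of its truncations. Up to a null set, the spectral density is positive exactly where the ratio of two adjacent gaps tends to one with a square summable error.
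\end{abstract}

\maketitle

\section{Introduction}\label{s1}
\noindent Let $Q$ be a real symmetric $2\times2$ matrix function, locally integrable on $\R_+=[0,\infty)$, and let
$$
\mathcal D_Q=J\tfrac{d}{dt}+Q,\qquad J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),
$$
be the Dirac operator in $L^2(\R_+,\C^2)$ with a self-adjoint boundary condition at $0$. Write its spectral measure as $\mu=w\,dx+\mu_{\mathbf s}$, where $\mu_{\mathbf s}$ is singular. Scattering can take place only on the set $\{w>0\}$, the essential support of the absolutely continuous spectrum. Under the Szeg\H{o} condition
$$
\int_\R\frac{\log w(x)}{1+x^2}\,dx>-\infty,
$$
Bessonov \cite{Bes} proved that modified wave operators exist and are complete. Bessonov and Denisov \cite{BD1,BD2} characterized this condition by the convergence of a series of local oscillations of the Hamiltonian. The Szeg\H{o} condition is global, and it fails as soon as the spectrum has a gap. Here we give a square function criterion for the inequality $w(x)>0$ itself. It needs no assumption on the potential, and it involves only three consecutive eigenvalues of the truncated operators.

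By a \emph{half-line system} we mean a Dirac operator, a Schr\"odinger operator in the limit point case or, more generally, a nontrivial singular canonical system (see Section~\ref{s2}). Given $x\in\R$ and $t>0$, restrict the system to $[0,t]$ and impose at $t$ the boundary condition for which $x$ is an eigenvalue. Let $d_+(t,x)$, $d_-(t,x)\in(0,\infty]$ be the distances from $x$ to the next eigenvalue on the right and on the left. Put
$$
s_t(x)=d_+(t,x)+d_-(t,x),\qquad \eps_t(x)=\frac{|d_+(t,x)-d_-(t,x)|}{d_+(t,x)+d_-(t,x)},
$$
with $\eps_t(x)=1$ if $s_t(x)=\infty$. Both gaps are continuous and non-increasing in $t$. So we can use their total length as a parameter and define, for $r>0$,
$$
\eps(x,r)=\eps_t(x)\quad\text{if } s_t(x)=r,\qquad \eps(x,r)=1\quad\text{if there is no such } t.
$$

\begin{Thm}\label{t1}
Let $\mu=w\,dx+\mu_{\mathbf s}$ be the spectral measure of a half-line system. For Lebesgue almost every $x\in\R$, we have $w(x)>0$ if and only if
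\begin{equation}\label{crit}
\int_0^1\eps(x,r)^2\,\frac{dr}{r}<\infty .
\end{equation}
\end{Thm}

The relation between level spacing and spectral type has a long history. Localized random operators have Poisson statistics \cite{Mol}, while absolutely continuous spectrum comes with asymptotically equal, or ``clock'', spacing \cite{LS}. Avila, Last and Simon \cite{ALS} proved clock spacing almost everywhere on $\{w>0\}$ for ergodic Jacobi matrices. They conjectured that ratios of adjacent gaps tend to one there for every measure. This was proved by Eichinger, Luki\'c and Simanek \cite{ELS}, whose method covers all half-line systems; see \cite{ELY} for the two-sided case.

The converse is false. Breuer \cite{Br} and Breuer and Weissman \cite{BW} constructed operators with clock spacing inside purely singular spectrum. Eichinger, Luki\'c and Woracek \cite{ELW} showed that sine kernel asymptotics with regularly varying scaling holds exactly when the tangent measures of $\mu$ are multiples of Lebesgue measure, and some singular measures have this property at every point of an interval. Thus the limiting spacing does not determine the spectral type. Theorem~\ref{t1} shows that the rate of convergence does. It gives the exact rate in the clock spacing theorem of \cite{ELS}, and with this rate the implication can be reversed.

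The same square function locates the singular part of $\mu$. Call $x$ a \emph{clock point} if $s_t(x)\to0$ and, for every $A>0$,
\begin{equation}\label{clock}
\sup_{|y-x|\le As_t(x)}\left|\frac{2d_\pm(t,y)}{s_t(x)}-1\right|\to0,\qquad t\to\infty .
\end{equation}

\begin{Thm}\label{t2}
Let $S$ be the set of clock points of a half-line system at which \eqref{crit} holds. Then $\mu|_S=w\,dx$ and $\mu|_{\R\setminus S}=\mu_{\mathbf s}$. In particular, the spectrum is purely absolutely continuous on every interval contained in $S$.
\end{Thm}

For the even measure $dx+\delta_0$ we have $\eps(0,r)=0$ for all $r$. So the restriction to clock points in Theorem~\ref{t2} cannot be removed.

For Schr\"odinger operators one fixed boundary condition is enough. Let $\lambda_1(t)<\lambda_2(t)<\dots$ be the Dirichlet eigenvalues of $-d^2/dt^2+V$ on $[0,t]$. Let $\lambda_k(t)$ be the one nearest to $x$ (the smaller one if there are two), and put
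$$
\sigma_t(x)=\lambda_{k+1}-\lambda_{k-1},\qquad g_t(x)=\frac{|\lambda_{k+1}-2\lambda_k+\lambda_{k-1}|}{\lambda_{k+1}-\lambda_{k-1}},
$$
with $\sigma_t(x)=\infty$, $g_t(x)=1$ if $k=1$. The number $(1-g_t)/(1+g_t)$ is the gap ratio of Oganesyan and Huse \cite{OH}, a standard numerical test for localization.

\begin{Thm}\label{t3}
Let $V\in L^1_{\rm loc}(\R_+)$ be real and in the limit point case at infinity, and let $w$ be the spectral density of the half-line Dirichlet operator $-d^2/dt^2+V$. For Lebesgue almost every $x\in\R$, we have $w(x)>0$ if and only if $\sigma_t(x)\to0$ as $t\to\infty$ and
\begin{equation}\label{critS}
\sum_{j\ge0}\ \sup\bigl\{g_t(x)^2:\ 2^{-j-1}<\sigma_t(x)\le2^{-j}\bigr\}<\infty\qquad(\sup\varnothing=0).
\end{equation}
\end{Thm}

There is also a version for orthogonal polynomials. It uses the zeros of the Christoffel--Darboux kernel; we do not prove a converse for the zeros of $p_n$ alone.

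\begin{Cor}\label{c1}
Let $\mu=w\,dx+\mu_{\mathbf s}$ be a probability measure on $\R$ with infinite support and a determinate moment problem, and let $p_j$ be its orthonormal polynomials. Define $s_n(x)$, $\eps_n(x)$ as above from the distances $d_\pm(n,x)$ between $x$ and the nearest zeros of $z\mapsto\sum_{j<n}p_j(z)p_j(x)$ on either side. For Lebesgue almost every $x$, we have $w(x)>0$ if and only if $s_n(x)\to0$, $\eps_n(x)\to0$ and
$$
\sum_{n:\ s_n(x)<\infty}\eps_n(x)^2\log\frac{s_n(x)}{s_{n+1}(x)}<\infty .
$$
\end{Cor}

The form of \eqref{crit} is modelled on Carleson's $\eps^2$ conjecture about tangent points of Jordan curves, proved by Jaye, Tolsa and Villa \cite{JTV}. We rescale canonical systems as in \cite{ELS} and normalize them by the value of the Weyl function, much as in \cite{Bes}. That a hyperbolic area integral detects the absolutely continuous part of a measure is an idea of Gonz\'alez and Nicolau \cite{GN}. The main task is to compare this area integral with \eqref{crit}. For one direction we extend the Weyl function of the tail of the system to a bounded non-analytic function across the real axis and apply the Cauchy--Green formula. For the other we use compactness and a rigidity property of the linearized gaps.

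Section~\ref{s2} contains the background on canonical systems. In Section~\ref{s3} we show that $\eps_t\to0$ makes the system asymptotically free near almost every point. The quantitative estimates are in Section~\ref{s4}, and the theorems are proved in Sections~\ref{s5} and~\ref{s6}. Two lemmas on area integrals are proved in the Appendix.

\section{Canonical systems and their blow-ups}\label{s2}

\subsection{Weyl functions} A singular Hamiltonian is a locally integrable function $H$ on $\R_+$ whose values are real nonnegative $2\times2$ matrices, with $\tr H>0$ almost everywhere and $\int_0^\infty\tr H=\infty$. Let $M$ solve
\begin{equation}\label{cs}
J\partial_tM(t,z)=-zH(t)M(t,z),\qquad M(0,z)=I,
\end{equation}
and let $\Theta=(\Theta_1,\Theta_2)^T$ be the first column of $M$. This is the sign convention of \cite{Rem}; conjugation by $\operatorname{diag}(1,-1)$ gives that of \cite{Bes}. Put
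\begin{equation}\label{ker}
K_t(z,y)=\int_0^t\Theta(s,y)^TH(s)\Theta(s,z)\,ds=\frac{\det(\Theta(t,y),\Theta(t,z))}{z-y}.
\end{equation}
The Weyl function $m$ is defined in the upper half-plane $\C^+$ by the requirement that $M(\cdot,z)(m(z),1)^T$ be square integrable with weight $H$. The system is nontrivial if $m$ is not a constant in $\R\cup\{\infty\}$. In this case
$$
m(z)=a+bz+\frac1\pi\int_\R\Bigl(\frac1{u-z}-\frac u{1+u^2}\Bigr)d\mu(u),\qquad a\in\R,\quad b\ge0,
$$
where $\mu$ is the spectral measure, and $\Im m(x+i0)=w(x)$ almost everywhere.

Matrices act on the Riemann sphere by M\"obius transformations. We use the following standard facts, see \cite{dB} and \cite[Chapters 3--5]{Rem}.
\begin{itemize}
\item[$(a)$] If $\Im z\le0$, then $M(t,z)$ maps $\C^+$ into itself. For $z\in\C^+$, the point $M(t,z)m(z)$ lies in the closure of $\C^+$ in the sphere, and it is the value of the Weyl function of $H(t+\cdot)$.
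\item[$(b)$] The Hamiltonians with $\tr H=2$ form a compact metrizable space under weak-$*$ convergence. This convergence implies locally uniform convergence of $M$ in $(t,z)$. The map $H\mapsto m$ is a homeomorphism of this space onto its image, with locally uniform convergence in the spherical metric. For $H=I$ we have $m=i$ and $\Theta=(\cos tz,\sin tz)^T$.
\item[$(c)$] The eigenvalues for a boundary condition at $t$ are the real $\lambda$ for which $\Theta(t,\lambda)$ lies on a given line through the origin. If $K_t\not\equiv0$, the measure $\pi\sum_\lambda\delta_\lambda/K_t(\lambda,\lambda)$ integrates $(1+u^2)^{-1}$. It tends vaguely to $\mu$ as $t\to\infty$, for any choice of the boundary conditions.
\end{itemize}
If $T(t,z)$ is a suitably normalized fundamental matrix of a Dirac or Schr\"odinger equation, then $T(t,0)^{-1}T(t,z)$ solves \eqref{cs}. The spectral measure (up to a constant factor) and the eigenvalues of the truncations are unchanged. Likewise, a determinate moment problem corresponds to a singular Hamiltonian for which $K_n(z,y)=\sum_{j<n}p_j(z)p_j(y)$ at integer times; see \cite{ELS,Rem}. From now on we fix a nontrivial singular canonical system.

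\subsection{Pr\"ufer angle} For real $y$ write $\Theta(t,y)=|\Theta|e_\ph$, where $e_\ph=(\cos\ph,\sin\ph)^T$ and $\ph=\ph(t,y)$ is continuous with $\ph(0,y)=0$. Then
\begin{equation}\label{pr}
\partial_t\ph=y\langle He_\ph,e_\ph\rangle,\qquad \partial_y\ph=K_t(y,y)/|\Theta|^2 .
\end{equation}
So $\ph(t,\cdot)$ is strictly increasing unless $K_t\equiv0$. The gaps are defined by
$$
\ph(t,y\pm d_\pm(t,y))=\ph(t,y)\pm\pi,
$$
with $d_\pm=\infty$ if there is no solution. They are continuous in $(t,y)$. They do not change if $\Theta(t,\cdot)$ is multiplied by a matrix from ${\rm SL}_2(\R)$.

By \eqref{pr} and the comparison theorem, an inequality $\ph(t,y')-\ph(t,y)\ge k\pi$ with $y<y'$ and $k\in\mathbb N$ persists as $t$ increases. Hence $d_\pm$ are non-increasing in $t$. It follows that $r\eps(x,r)$ is $1$-Lipschitz in $r$ for $r>\inf_ts_t(x)$. Therefore
\begin{equation}\label{tozero}
\text{\eqref{crit} implies that } s_t(x)\to0 \text{ and } \eps_t(x)\to0 \text{ as } t\to\infty .
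\end{equation}

\subsection{Blow-ups and flat sets}\label{s23} For $x+ir\in\C^+$, let $U\in{\rm SL}_2(\R)$ be the upper triangular matrix with positive diagonal that sends $i$ to $m(x+ir)$. The matrix
\begin{equation}\label{blow}
\wh M(\tau,\zeta)=U^{-1}M(t,x)^{-1}M(t,x+r\zeta)U
\end{equation}
solves \eqref{cs} with spectral parameter $\zeta$ and Hamiltonian $\wh H$, where
\begin{equation}\label{blowH}
\int_0^\tau\wh H=r\,U^T\Bigl(\int_0^tM(s,x)^TH(s)M(s,x)\,ds\Bigr)U .
\end{equation}
The new time $\tau\in[0,\infty)$ is fixed by the condition $\tr\wh H=2$. We call this system the \emph{blow-up at} $x+ir$. Its Weyl function and its gaps are
$$
\wh m(\zeta)=\frac{m(x+r\zeta)-\Re m(x+ir)}{\Im m(x+ir)},\qquad \wh d_\pm(\tau,y)=\frac{d_\pm(t,x+ry)}{r}.
$$
A blow-up of a blow-up is again a blow-up of the original system.

A compact set $E\subset\R$ is \emph{flat} if $\wh m\to i$ locally uniformly in $\C^+$ as $r\to0$, uniformly in $x\in E$. A point $x$ is flat if $\{x\}$ is. Put
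$$
\kappa(z)=|m'(z)|/\Im m(z).
$$
If $E$ is flat, then $\wh m\to i$ uniformly over all $x$ with $\dist(x,E)\le r$. By $(b)$, the following limits hold uniformly over the same $x$:
\begin{equation}\label{flat}
\begin{gathered}
r\kappa(x+ir)\to0,\qquad \frac{\mu(x+r\,dy)}{r\Im m(x+ir)}\to dy\ \text{ vaguely},\\
\wh\ph(\tau,y)\to\tau y,\qquad \wh d_\pm(\tau,y)\to\pi/\tau .
\end{gathered}
\end{equation}
The last two are locally uniform in $\tau>0$ and $y\in\R$. In particular, every flat point is a clock point.

\section{Clock points}\label{s3}

\begin{Lem}\label{l1}
Let $t_k\to\infty$, and let $\eps_{t_k}\to0$ uniformly on a measurable set $F$. If $x\in F$ is a Lebesgue density point of $F$ and $s_{t_k}(x)\to0$, then \eqref{clock} holds along $t_k$.
\end{Lem}
\begin{proof}
For each $k$ make the affine change of variable after which $x=0$ and $s_{t_k}(x)=2$. The maps $T_k^\pm(y)=y\pm d_\pm(t_k,y)$ are nondecreasing, with values in $[-\infty,\infty]$. They are inverse to each other where they are finite, and $T_k^\pm(0)\to\pm1$. By Helly's theorem we may assume that $T_k^\pm\to T^\pm$ pointwise.

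Let $y$ be a point of continuity of both limits. It is a limit of points of the rescaled sets $F$, so $T^+(y)-y=y-T^-(y)$ in $[0,\infty]$. Both sides are finite, because $T^-\ge-1$ on $[0,\infty)$ and $T^+\le1$ on $(-\infty,0]$. Thus $T^+(y)+T^-(y)=2y$ on a dense set.

Two nondecreasing functions with this property are continuous. So the identity holds everywhere, the convergence is locally uniform, and $T^-$ is the inverse of $T^+$. The iterates of $T^+$ are therefore $y\mapsto y+n(T^+(y)-y)$, $n\in\Z$. All of them are increasing, which forces $T^+(y)-y$ to be constant. Hence $T^\pm(y)=y\pm1$.
\end{proof}

The next lemma should be compared with \cite{ELW}, where Lebesgue tangent measures are obtained from sine kernel asymptotics. We need to start from the spacing alone.

\begin{Lem}\label{l2}
Every clock point is flat.
\end{Lem}
\begin{proof}
Let $x$ be a clock point, and let $t(r)$ be the first time at which $s_t(x)=2\pi r$. All limits below are taken as $r\to0$.

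\emph{Step 1.} Choose $V=V_r\in{\rm SL}_2(\R)$ so that $X(\zeta)=V\Theta(t(r),x+r\zeta)$ and $q=X_2/X_1$ satisfy
$$
q(0)=0,\qquad q(\pi/2)=\infty,\qquad |q(i)|=|\tan i| .
$$
The function $q$ is meromorphic and maps $\C^+$ into itself. By \eqref{clock}, its zeros tend to the points $\pi j$ and its poles to the points $\pi j+\pi/2$, $j\in\Z$. In the exponential representation
$$
q(\zeta)=|q(i)|\exp\int_{\{q<0\}}\Bigl(\frac1{y-\zeta}-\frac y{1+y^2}\Bigr)dy,
$$
the set $|y|>L$ contributes $O(1/L)$ to the integral for bounded $\zeta$ and large $L$. So $q\to\tan$ locally uniformly in $\C$ in the spherical metric.

\emph{Step 2.} For $t\ge t(r)$, the vector $VM(t(r),x)M(t,x)^{-1}\Theta(t,x+r\zeta)$ solves a canonical system with spectral parameter $\zeta$. Parametrize it by $\tau\in[1,\infty)$ so that its Hamiltonian $H_r$ has trace $2$, and denote the vector by $X(\tau,\zeta)$. Thus $X(1,\zeta)=X(\zeta)$. Put $H_r=I$ on $[0,1)$. We claim that $H_r\to I$ weakly.

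Let $H_*$ be a limit point, with solution $\Theta_*$, Weyl function $m_*$ and spectral measure $\mu_*$. Fix $\tau\ge1$. By Step 1 and $(b)$, the line spanned by $X(\tau,y)$ tends to the line spanned by $\Theta_*(\tau,y)$ along the subsequence, locally uniformly in $y\in\R$. So the gaps converge. By \eqref{clock}, all gaps of $\Theta_*(\tau,\cdot)$ equal one number $\ell\in(0,\pi]$.

The components of $\Theta_*(\tau,\cdot)$ have exponential type and only real simple zeros. By Hadamard's theorem they are
$$
c_1e^{b_1\zeta}\sin\bigl(\pi(\zeta-y_0)/\ell\bigr),\qquad c_2e^{b_2\zeta}\sin(\pi\zeta/\ell),\qquad b_1,b_2\in\R .
$$
Their ratio has period $\ell$, so $b_1=b_2$. Then the kernel \eqref{ker} on the diagonal is a constant multiple of $e^{2b_1y}$, and the integrability in $(c)$ gives $b_1=0$.

Hence the measures in $(c)$ at time $\tau$ are exactly the translates of one measure. Letting $\tau\to\infty$, we see that $\mu_*$ is translation invariant, so $m_*$ is a polynomial of degree at most one. Since $H_*=I$ on $[0,1)$, fact $(a)$ gives $|m_*-i|\le e^{-2\Im\zeta}|m_*+i|$. Therefore $m_*=i$, and $H_*=I$ by $(b)$.

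\emph{Step 3.} Put $F_r(\zeta)=K_{t(r)}(x+r\zeta,x)/K_{t(r)}(x,x)$. We show that $F_r(\zeta)\to\zeta^{-1}\sin\zeta$. By \eqref{ker},
\begin{equation}\label{KX}
K_t(x+r\zeta,x)=X_1(0)\,X_2(\tau,\zeta)/(r\zeta),\qquad t\ge t(r).
\end{equation}
By Step 2, the time $t(r/2)$ corresponds to some $\tau_r\to2$, and $X_2(\tau_r,\zeta)/X_2(\zeta)\to2\cos\zeta$ on the unit circle. This ratio is analytic in the closed unit disc. Hence $F_{r/2}(2\zeta)/F_r(\zeta)\to\cos\zeta$ in the disc. Write
$$
F_r(\zeta)=e^{b(r)\zeta}\prod_{j\ne0}(1-\zeta/\zeta_j)e^{\zeta/\zeta_j},\qquad c(r)=\sum_{j\ne0}\zeta_j^{-2},
$$
where the zeros $\zeta_j$ are real and $\zeta_j\to\pi j$. The first two logarithmic derivatives at $0$ give
$$
2b(r/2)-b(r)\to0,\qquad 4c(r/2)-c(r)\to1 .
$$
The functions $b$ and $c$ are bounded on compact subsets of $(0,\infty)$. So $b(r)\to0$ and $c(r)\to1/3=\sum_{j\ne0}(\pi j)^{-2}$. Thus the distant zeros contribute uniformly little to $c(r)$, and $F_r(\zeta)\to\zeta^{-1}\sin\zeta$ locally uniformly. With \eqref{KX} and Step 1, this yields
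\begin{equation}\label{Xlim}
X(\zeta)/X_1(0)\to(\cos\zeta,\sin\zeta)^T\quad\text{locally uniformly in }\C .
\end{equation}

\emph{Step 4.} Let $Y(\zeta)$ be the second column of $VM(t(r),x+r\zeta)$, and let $n(\zeta)$ be the image of $m(x+r\zeta)$ under this matrix. Then $n$ is the Weyl function of $H_r(1+\cdot)$, so $n\to i$. Using $X_1Y_2-X_2Y_1=1$, we compute
$$
(X_1^2+X_2^2)\,m(x+r\zeta)+X_1Y_1+X_2Y_2=\frac{n+q}{1-nq}=\frac1{n^{-1}-q}+\frac1{q^{-1}-n}.
$$
The right side maps $\C^+$ into itself and tends to $i$. By Stieltjes inversion, its representing measure is $r^{-1}|X(y)|^2\mu(x+r\,dy)$. So this measure tends vaguely to $dy$. Put $\omega(r)=\mu([x-r,x+r])$. By \eqref{Xlim},
$$
\mu(x+r\,dy)/\omega(r)\to dy/2\quad\text{vaguely}.
$$
In particular $\omega(2r)/\omega(r)\to2$. Hence $\omega(Lr)\le CL^{3/2}\omega(r)$ for $1\le L\le1/r$, and $r^2/\omega(r)\to0$. These two bounds control the tails of the Poisson integral and the linear term of $m$. We obtain $r\Im m(x+r\zeta)/\omega(r)\to1/2$ locally uniformly in $\C^+$. Thus $\Im\wh m\to1$. Since $\wh m(i)=i$, it follows that $\wh m\to i$.
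\end{proof}

\section{Area integral of the Weyl function}\label{s4}

In this section $E$ is a flat compact set, $\rho(u)=\dist(u,E)$ and $\tau_0=1/100$. By \eqref{flat}, for all small $r_0\in(0,1)$ every point $z=u+iv$ of the region
$$
\Omega=\{u+iv\in\C^+:\ \rho(u)\le v\le r_0\}
$$
satisfies
\begin{gather}
v\kappa(z)\le1/16,\qquad \Im m(z)\le2v^{-1}\mu([u-v/2,u+v/2]),\label{r0a}\\
\wh\ph(\tau_0,500)-\wh\ph(\tau_0,-500)\ge2\pi,\label{r0b}
\end{gather}
where $\wh\ph$ belongs to the blow-up at $z$. Fix such an $r_0$. Constants implied by $\lesssim$ and $\asymp$ may depend on the system, on $E$ and on $r_0$.

Define $\tk(z)=\kappa(z)+v^{-1}\mathbf 1_{\{v\le2\rho(u)\}}$ in $\Omega$, and $\tk=0$ elsewhere. For $x\in\R$ and $r>0$ put
\begin{equation}\label{N}
N(x,r)^2=r^{1/2}+\iint\tk(z)^2\,\frac{v^{3/2}r^{1/2}}{|z-x+ir|^2}\,du\,dv .
\end{equation}
This is finite because $\tk\le2/v$. Comparing kernels, we see that $N(x',r)\asymp N(x,r)$ for $|x'-x|\le r$, and that
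\begin{equation}\label{Nscale}
N(x,r')\le(r/r')^{3/4}N(x,r),\qquad 0<r'\le r.
\end{equation}
If $x\in E$, then $\Omega$ contains a truncated cone with vertex $x$. By Harnack's inequality and the mean value inequality for $|\wh m'|^2$, for small $r$ the blow-up at $x+ir$ satisfies
\begin{equation}\label{int}
|\wh m(\zeta)-i|+|\wh m'(\zeta)|\lesssim N(x,r)
\end{equation}
on any fixed compact subset of $\{|\Re\zeta|<\Im\zeta\}$.

Let $W$ be one of the two functions $1$ and $\Im m$. For $0\le\delta<r_0$ put
$$
W_\delta(z)=W(z)\min(1,v/\delta)^{1/16},\qquad \mathcal I_\delta=\iint_\Omega v\,\kappa^2\,W_\delta\,du\,dv,
$$
where $W_0=W$. The next two lemmas are proved in the Appendix. The second is close to results of \cite{GN}.

\begin{Lem}\label{l3}
We have $\mathcal I_\delta<\infty$ for $\delta>0$. Uniformly in $\delta\ge0$,
$$
\iint_\Omega N(x,r)^2\,W_\delta(x+ir)\,\frac{dx\,dr}{r}\lesssim1+\mathcal I_\delta .
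$$
\end{Lem}

\begin{Lem}\label{l4}
{\rm(i)} If $W=1$ and $\inf_\Omega\Im m>0$, then $\mathcal I_0<\infty$.

{\rm(ii)} If $W=1$ and $\mathcal I_0<\infty$, then $w>0$ almost everywhere on $E$.

{\rm(iii)} If $W=\Im m$ and $\mathcal I_0<\infty$, then $\mu_{\mathbf s}(E)=0$.
\end{Lem}

We write a Hamiltonian of trace $2$ in the form
$$
H=I+\begin{pmatrix}\Re\psi&\Im\psi\\\Im\psi&-\Re\psi\end{pmatrix},\qquad|\psi|\le1,\qquad\text{and put}\quad\gamma(\tau)=\int_0^\tau\psi(s)\,ds .
$$
For a vector solution $X$ of \eqref{cs}, the functions $X_\pm=X_1\pm iX_2$ satisfy
\begin{equation}\label{pm}
X_+'=i\zeta(X_++\psi X_-),\qquad X_-'=-i\zeta(X_-+\bar\psi X_+).
\end{equation}
Note that $X_-/X_+=\Cay(X_1/X_2)$, where $\Cay(\xi)=(\xi-i)/(\xi+i)$. The following lemma is our main estimate.

\begin{Lem}\label{l5}
For all small $r$ and all $x\in E$, the blow-up at $x+ir$ satisfies
$$
|\gamma(\tau)|\lesssim(1+\tau)^4N(x,r),\qquad\tau\ge0 .
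$$
\end{Lem}
\begin{proof}
Put $N=N(x,r)$. In Steps 1--3 we fix $\tau\le\tau_0$ and work with the blow-up, dropping the hats. We write $\zeta=y+iv$ and $M(\zeta)=M(\tau,\zeta)$, and we rescale $E$, $\rho$, $\Omega$, $\kappa$, $\tk$ accordingly. Thus $0\in E$, the height of $\Omega$ is $r_0/r$, and
$$
N^2=r^{1/2}+\iint\tk^2\,v^{3/2}|\zeta+i|^{-2}\,dy\,dv .
$$
For every Hamiltonian of trace $2$, Gronwall's inequality gives
\begin{equation}\label{gr}
\|M(\tau,\zeta)-I\|\le e^{2\tau|\zeta|}-1 .
\end{equation}

\emph{Step 1. A local scale.} Let $Z$ consist of the points $\pm1$ and the zeros of $\Theta_1(\tau,\cdot)$. Let $h(y)$ be $10^{-3}$ times the smallest radius of a closed interval centred at $y$ that contains two points of $Z$. The function $h$ is positive and $10^{-3}$-Lipschitz, and $h(0)=10^{-3}$ by \eqref{gr}.

By \eqref{gr} and Jensen's formula, $Z$ has $O(L)$ points in $[-L,L]$ for $L\ge1$. So the set $\{|y|\le L:\ h(y)<\eta\}$ has measure $O(\eta L)$ for every $\eta>0$. Therefore $\int_{-L}^Lh^{-1/2}\lesssim L$, and
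\begin{equation}\label{hint}
\int_\R\frac{h(y)^{-1/2}}{1+y^2}\,dy\lesssim1 .
\end{equation}

Let $p\in\Omega$, $y=\Re p$, and suppose that $\Im p\le h(y)$. We claim that the time $\tau_p$ which corresponds to $\tau$ in the blow-up at $p$ is less than $\tau_0$. Otherwise \eqref{r0b} persists up to time $\tau_p$. Then $\Theta(\tau,\cdot)$ makes a full turn on the interval of radius $500\Im p$ about $y$. This interval contains two points of $Z$, so $h(y)\le\Im p/2$, a contradiction.

\emph{Step 2. Extension across the real axis.} Define the Lipschitz map
$$
p(\zeta)=y+i\max\Bigl(|v|,\ \frac{|v|+h(y)}2\Bigr).
$$
Let $\chi(\zeta)=\chi_0(\Im p(\zeta)/\rho(y))$, where $\chi_0$ equals $0$ on $[0,1]$, equals $1$ on $[2,\infty]$, and is linear in between. We work in the disc $|\zeta|\le R=r_0/(2r)$, where $p(\zeta)\in\Omega$ on the support of $\chi$. We claim that on this support the function
$$
G(\zeta)=\Cay\bigl(M(\zeta)\,m(p(\zeta))\bigr)
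$$
satisfies
\begin{equation}\label{G}
|G|\le1,\qquad|\bar\partial G(\zeta)|\lesssim\kappa(p(\zeta))\quad\text{almost everywhere}.
\end{equation}

If $v\ge h(y)$, then $p(\zeta)=\zeta$. In this region $G$ is analytic, and $|G|\le1$ by $(a)$.

For $v<h(y)$, put $p=p(\zeta)$. It suffices to show that $M(\zeta)$ maps the disc $|\xi-m(p)|\le\frac12\Im m(p)$ into $\C^+$. Indeed, Cauchy's estimate then bounds the $\xi$-derivative of $\Cay(M(\zeta)\xi)$ at $m(p)$ by $2/\Im m(p)$. Since this expression is analytic in $\zeta$, \eqref{G} follows from the chain rule.

If $v\le0$, the mapping property follows from $(a)$. If $0<v<h(y)$, then $v\le\Im p\le h(y)$. By \eqref{blow},
$$
M(\zeta)=M(y)\,U_p\,M_p(\tau_p,iv/\Im p)\,U_p^{-1},
$$
where $M_p$, $U_p$ belong to the blow-up at $p$, and $\tau_p<\tau_0$ by Step 1. The matrix $U_p^{-1}$ maps our disc onto $|\xi-i|\le1/2$. By \eqref{gr}, the next factor is within $1/40$ of $I$, so it maps the latter disc into $\C^+$. The remaining factors belong to ${\rm SL}_2(\R)$. This proves \eqref{G}.

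\emph{Step 3. The Cauchy--Green formula.} The function $\chi G$ is locally Lipschitz and bounded by $1$. The gradient of $\chi$ is $O(1/\Im p)$, and it vanishes unless $\rho\le\Im p\le2\rho$. So $|\bar\partial(\chi G)|\lesssim\tk\circ p$.

Apply the Cauchy--Green formula to $\chi G/\zeta^2$ in the annulus $10^{-4}<|\zeta|<R$. There $|p(\zeta)+i|\lesssim|\zeta|$. The map $p$ is at most two-to-one, its Jacobian is at least $1/2$ in absolute value, and its image lies in $\{v\ge h/2\}$. By the Cauchy--Schwarz inequality and \eqref{hint},
\begin{align*}
\Bigl|\oint_{|\zeta|=10^{-4}}\frac{\chi G}{\zeta^2}\,d\zeta\Bigr|
&\lesssim\frac1R+\iint_{v\ge h/2}\frac{\tk}{|\zeta+i|^2}\,dy\,dv\\
&\lesssim r+N\Bigl(\iint_{v\ge h/2}\frac{v^{-3/2}}{1+y^2}\,dy\,dv\Bigr)^{1/2}\lesssim N .
\end{align*}
On the inner circle we have $\rho(y)\le|y|\le10^{-4}$ and $4\cdot10^{-4}\le\Im p\le10^{-3}$. So $\chi=1$ there, and \eqref{int} gives $G(\zeta)=\Cay(M(\zeta)i)+O(N)$. The function $\Cay(M(\zeta)i)$ is analytic in the unit disc. By \eqref{pm}, its derivative at $0$ is $-i\overline{\gamma(\tau)}$. Thus $|\gamma(\tau)|\lesssim N$ for $\tau\le\tau_0$.

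\emph{Step 4. Large times.} Return to the original variables. Let $\tau>\tau_0$ and $r_1=r(\tau_0/\tau)^2$. We mark objects of the blow-up at $x+ir_1$ by the subscript $1$. Let $d$ be the distance between $m(x+ir)$ and $m(x+ir_1)$ in the metric $|d\xi|/\Im\xi$. Then $d\le\int_{r_1}^r\kappa(x+iv)\,dv$. By \eqref{r0a}, \eqref{int} and \eqref{Nscale},
$$
e^d\le(r/r_1)^{1/16},\qquad d\lesssim(r/r_1)^{3/4}N .
$$
The matrix $V=U_1^{-1}U$ satisfies $\|V^{\pm1}\|^2=e^d$, and \eqref{blowH} gives
$$
\int_0^\tau\wh H=\frac r{r_1}\,V^T\Bigl(\int_0^{\tau_1}\wh H_1\Bigr)V .
$$
Taking traces, we get $\tau_1\le(r_1/r)e^d\tau\le\tau_0$. So $|\gamma_1(\tau_1)|\lesssim N(x,r_1)\le(r/r_1)^{3/4}N$.

If $d\le1$, then $V=I+O(d)$, because $V$ is upper triangular with positive diagonal. Taking traceless parts, we obtain
$$
|\gamma(\tau)|\lesssim(r/r_1)\bigl(|\gamma_1(\tau_1)|+d\bigr)\lesssim\tau^{7/2}N .
$$
If $d>1$, then $|\gamma(\tau)|\le\tau d\lesssim\tau^{5/2}N$.
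\end{proof}

Next we expand the Weyl function and the gaps in terms of $\gamma$. The derivative $\psi=\gamma'$ need not be small, so one quadratic term has to be kept. Put
$$
P_\tau(y)=\Re\Bigl(2iy^2\int_0^\tau\gamma(s)e^{-2iys}\,ds\Bigr),\qquad\Lambda(\tau)=-\Im\int_0^\tau\gamma\bar\psi\,ds,
$$
and let $\Delta_\tau f(y)=f(y+\pi/\tau)-2f(y)+f(y-\pi/\tau)$.

\begin{Lem}\label{l6}
Let $H$ be a Hamiltonian of trace $2$ with $|\gamma(\tau)|\le\theta(1+\tau)^4$ for all $\tau$. As $\theta\to0$,
\begin{gather}
\Cay(m(\zeta))=2\zeta^2\int_0^\infty\overline{\gamma(s)}\,e^{2i\zeta s}\,ds+O(\theta^2),\label{linm}\\
d_\pm(\tau,y)=\pi/\tau+O(\theta),\label{lind}\\
\tau\bigl(d_-(\tau,y)-d_+(\tau,y)\bigr)=\Delta_\tau P_\tau(y)+2\pi^2\tau^{-2}\Lambda(\tau)+O(\theta^2).\label{line}
\end{gather}
The errors are uniform in $H$ and locally uniform in $\zeta\in\C^+$, $\tau>0$, $y\in\R$.
\end{Lem}
\begin{proof}
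The function $f(\tau)=\Cay(M(\tau,\zeta)m(\zeta))$ is bounded by $1$. By \eqref{pm}, $f'=-2i\zeta f-i\zeta(\bar\psi+\psi f^2)$. So $f'$ is bounded, and
$$
f(\tau)=i\zeta\int_\tau^\infty e^{2i\zeta(s-\tau)}\bigl(\bar\psi+\psi f^2\bigr)\,ds .
$$
Integration by parts gives $f(\tau)=O(\theta(1+\tau)^4)$. Hence the term $\psi f^2$ contributes $O(\theta^2)$ to $f(0)$. Integrating the other term by parts, we get \eqref{linm}.

By \eqref{pr}, $\ph'=y+y\Re(\psi e^{-2i\ph})$. Integration by parts gives
$$
\int_0^\tau\psi e^{-2i\ph}=\gamma(\tau)e^{-2i\ph(\tau)}+2iy\int_0^\tau\gamma e^{-2i\ph}+iy\int_0^\tau\gamma\bar\psi+iy\int_0^\tau\gamma\psi e^{-4i\ph}.
$$
Every term on the right is $O(\theta)$, so $\ph(s,y)=sy+O(\theta)$ for $s\le\tau$. The last term is $O(\theta^2)$, because $\gamma\psi=(\gamma^2/2)'$. Therefore $\ph(\tau,y)=\tau y+\Pi(y)+O(\theta^2)$, where
$$
\Pi(y)=y\Re\bigl(\gamma(\tau)e^{-2i\tau y}\bigr)+P_\tau(y)+y^2\Lambda(\tau).
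$$
Both $\Pi$ and $\Pi'$ are $O(\theta)$. This gives \eqref{lind} and $\tau(d_--d_+)=\Delta_\tau\Pi+O(\theta^2)$. The first term of $\Pi$ is $y$ times a function of period $\pi/\tau$, so $\Delta_\tau$ annihilates it. This proves \eqref{line}.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s5}

We prove both directions in a stronger form. For $A>1$ put
$$
\eps_A^*(x,r)=\sup\{\eps_t(y):\ r/A\le s_t(x)\le Ar,\ |y-x|\le Ar\}.
$$

\begin{Prop}\label{p1}
Almost every $x$ with $w(x)>0$ is a clock point and satisfies $\int_0^1\eps_A^*(x,r)^2\,dr/r<\infty$ for all $A$.
\end{Prop}
\begin{proof}
By the theorems of Fatou and Egorov, the set $\{w>0\}$ is, up to a null set, a countable union of compact sets $E$ with the following property: $m$ has limits in the cones $\{|u-x|\le v\}$ uniformly in $x\in E$, and their imaginary parts are bounded below by a positive constant. Such a set is flat, since the functions $\wh m$ form a normal family. Moreover, $\inf_\Omega\Im m>0$ if $r_0$ is small.

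Lemmas \ref{l3} and \ref{l4}(i) give $\int_E\int_0^{r_0}N(x,r)^2\,r^{-1}dr\,dx<\infty$. It remains to check that $\eps_A^*(x,r)\le C_AN(x,r)$ for $x\in E$ and small $r$. By \eqref{flat}, the times in the definition of $\eps_A^*$ correspond to $\tau$ in a fixed compact subset of $(0,\infty)$. If $N(x,r)$ is small, the bound follows from Lemma~\ref{l5} and \eqref{lind}. Otherwise it is trivial, since $\eps_A^*\le1$.
\end{proof}

\begin{Prop}\label{p2}
Let $F$ be a Borel set of clock points, and let $e\ge0$ be a Borel function on $F\times(0,1)$. Assume that for every $x\in F$ we have $\int_0^1e(x,r)^2\,dr/r<\infty$ and, for every $\eta\in(0,1)$,
\begin{equation}\label{samp}
\min_{|r'/r-1|\le\eta}\eps(x,r')\le e(x,r)\quad\text{for almost all sufficiently small } r.
\end{equation}
Then $w>0$ almost everywhere on $F$, and $\mu_{\mathbf s}(F)=0$.
\end{Prop}
\begin{proof}
Let $(\nu,W)$ be either $(dx,1)$ or $(\mu,\Im m)$. Exhausting $F$ up to a $\nu$-null set, we may assume that $F$ is compact, that the integrals of $e^2$ are bounded on $F$, and that the threshold for $r$ in \eqref{samp} depends only on $\eta$.

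Now use Lemma~\ref{l2}, the density theorem for $\nu$ and Egorov's theorem. They show that $F$ is, up to a $\nu$-null set, a countable union of flat compact sets $E\subset F$ on which
\begin{equation}\label{dens}
\nu([x-r,x+r]\setminus F)/\nu([x-r,x+r])\to0\quad\text{uniformly as } r\to0 .
\end{equation}
Fix such a set $E$. By Lemma~\ref{l4}, it suffices to prove that $\mathcal I_0<\infty$.

For $z=u+ir\in\Omega$ with $r<1/A$, put
$$
\mathcal E_A(z)=\frac1{rW(z)}\int_{F\cap[u-Ar,u+Ar]}\int_{r/A}^{Ar}e(y,s)^2\,\frac{ds}s\,d\nu(y).
$$
We claim that for every $\alpha>0$ there is $A>1$ such that
\begin{equation}\label{key}
r^2\kappa(z)^2\le\alpha N(u,r)^2+A\,\mathcal E_A(z),\qquad z=u+ir\in\Omega,\quad r<1/A .
\end{equation}

\emph{Step 1. Passing to a limit.} Suppose that \eqref{key} fails for $A=k$ at a point $z_k=u_k+ir_k$, for every $k\ge2$. Choose $x_k\in E$ with $|x_k-u_k|\le r_k$, and put $N_k=N(x_k,r_k)$. Then
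\begin{equation}\label{contra}
N_k\le C_\alpha\,r_k\kappa(z_k),\qquad k\,\mathcal E_k(z_k)\le r_k^2\kappa(z_k)^2 .
\end{equation}
By \eqref{flat}, $N_k\to0$. Let $\gamma_k$, $\Lambda_k$, $m_k$ belong to the blow-up at $x_k+ir_k$, and put $f_k=\Cay(m_k)$. We have
\begin{equation}\label{kf}
r_k\kappa(x_k+r_k\zeta)=2|f_k'(\zeta)|/(1-|f_k(\zeta)|^2).
\end{equation}

By Lemma~\ref{l5}, we can pass to a subsequence along which $\gamma_k/N_k$ converges weak-$*$ on bounded intervals to a function $\gamma$ with $|\gamma(\tau)|\lesssim(1+\tau)^4$. The functions $\Lambda_k/N_k$ vanish at $0$ and are uniformly Lipschitz on bounded intervals. So we may assume that they converge locally uniformly to a function $\Lambda_\infty$. By \eqref{linm},
\begin{equation}\label{finf}
f_k(\zeta)/N_k\to f(\zeta)=2\zeta^2\int_0^\infty\overline{\gamma(s)}\,e^{2i\zeta s}\,ds
\end{equation}
locally uniformly in $\C^+$. In particular $r_k\kappa(z_k)=O(N_k)$, and \eqref{contra} gives $\mathcal E_k(z_k)=o(N_k^2)$.

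Let $P_\tau$ be built from the limit $\gamma$, and consider the continuous function
$$
D(\tau,y)=\Delta_\tau P_\tau(y)+2\pi^2\tau^{-2}\Lambda_\infty(\tau).
$$
By \eqref{lind} and \eqref{line},
$$
\eps(x_k+r_ky,\,r_ks)/N_k\to|D(2\pi/s,y)|/(2\pi)
$$
locally uniformly in $y\in\R$ and $s>0$. By \eqref{flat} and \eqref{dens}, the measures $\nu|_F(x_k+r_k\,dy)/(r_kW(z_k))$ tend vaguely to $dy$. So \eqref{samp} and the relation $\mathcal E_k(z_k)=o(N_k^2)$ yield
$$
\int_\R\int_0^\infty\min_{|s'/s-1|\le\eta}|D(2\pi/s',y)|^2\,\frac{ds}s\,dy=0
$$
for every $\eta$. Hence $D\equiv0$.

\emph{Step 2. Rigidity.} Fix $\tau>0$. We know that $\Delta_\tau P_\tau$ is constant in $y$. Let $\Gamma$ be the distribution $\sin^2(\pi s/\tau)\,(\gamma\mathbf 1_{[0,\tau]})''$, which is supported in $[0,\tau]$. Since $\Delta_\tau e^{-2iys}=-4\sin^2(\pi s/\tau)e^{-2iys}$, we have
$$
\Delta_\tau P_\tau(y)=i\langle\Gamma,e^{-2iys}\rangle-i\langle\overline\Gamma,e^{2iys}\rangle .
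$$
The second term is the Fourier transform of a distribution supported in $[-\tau,0]$. A constant is the transform of a distribution supported at $0$. So $\Gamma=0$ on $(0,\tau)$, that is, $\gamma''=0$ on $(0,\tau)$.

Since $\tau$ is arbitrary, $\gamma(s)=c_0+c_1s$ for almost all $s>0$. By \eqref{finf}, $f(\zeta)=i\bar c_0\zeta-\bar c_1/2$. Now \eqref{N}, \eqref{kf} and Fatou's lemma give
$$
\iint_{|y|<v}\frac{4|c_0|^2\,v^{3/2}}{|y+iv+i|^2}\,dy\,dv\le1 .
$$
This integral diverges unless $c_0=0$. So $f$ is constant, and \eqref{kf} gives $r_k\kappa(z_k)=o(N_k)$. This contradicts \eqref{contra} and proves \eqref{key}.

\emph{Step 3. Absorption.} Integrate \eqref{key} against $W_\delta\,du\,dr/r$ with $\delta>0$. By Fubini's theorem,
$$
\iint_{\Omega\cap\{r<1/A\}}\mathcal E_A\,W\,\frac{du\,dr}r\le4A\log A\int_F\int_0^1e(y,s)^2\,\frac{ds}s\,d\nu(y)<\infty .
$$
The part of $\Omega$ where $r\ge1/A$ contributes to $\mathcal I_\delta$ an amount bounded independently of $\delta$. So Lemma~\ref{l3} gives
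$$
\mathcal I_\delta\le C\alpha(1+\mathcal I_\delta)+C_A,
$$
where $C$ depends on neither $\alpha$ nor $\delta$, and $C_A$ does not depend on $\delta$. Take $\alpha=1/(2C)$. Since $\mathcal I_\delta$ is finite, we get $\mathcal I_\delta\le1+2C_A$. Letting $\delta\to0$, we obtain $\mathcal I_0<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition~\ref{p1}, \eqref{crit} holds almost everywhere on $\{w>0\}$. Conversely, let $F$ be the set where \eqref{crit} holds. By \eqref{tozero}, Egorov's theorem and Lemma~\ref{l1}, almost every point of $F$ is a clock point. Proposition~\ref{p2} with $e=\eps$ shows that $w>0$ almost everywhere on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition~\ref{p1}, $w=0$ almost everywhere outside $S$. Proposition~\ref{p2} with $F=S$ and $e=\eps$ gives $\mu_{\mathbf s}(S)=0$.
\end{proof}

\section{Proof of Theorem \ref{t3} and Corollary \ref{c1}}\label{s6}

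\begin{proof}[Proof of Theorem \ref{t3}]
Note that $\sigma_t(x)=s_t(\lambda_k)$ and $g_t(x)=\eps_t(\lambda_k)$. Also, $\sigma_t(x)$ is bounded away from zero for bounded $t$.

At a clock point we have $|\lambda_k-x|\le s_t(x)$ and $\sigma_t(x)/s_t(x)\to1$. So for large $j$, the $j$-th term of \eqref{critS} is at most $\eps_4^*(x,r)^2$ for every $r\in(2^{-j-1},2^{-j}]$. Thus necessity follows from Proposition~\ref{p1}.

Conversely, consider the set where $\sigma_t\to0$ and \eqref{critS} holds. On this set $g_t\to0$. By Egorov's theorem, almost every one of its points $x$ is a density point of a set $F\ni x$ on which $g_t\to0$ uniformly. Fix such an $x$ and put $\ell_t=\sigma_t(x)/2$.

The two gaps next to $\lambda_k$ have length $(1+o(1))\ell_t$. Suppose that a gap at distance $O(\ell_t)$ from $x$ has this length. Then each of its open halves meets $F$ for large $t$. So both neighbouring gaps have length $(1+o(1))\ell_t$ too. By induction,
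\begin{equation}\label{dclock}
\lambda_{k+j+1}(t)-\lambda_{k+j}(t)=(1+o(1))\ell_t\quad\text{for every fixed } j\in\Z .
\end{equation}

Fix $A>0$ and $\eta\in(0,1/10)$. We claim that, for large $t$, every $y$ with $|y-x|\le A\ell_t$ is a Dirichlet eigenvalue at some times $t'\le t$ and $t''\ge t$ for which $\ell_{t'}/\ell_t$ and $\ell_{t''}/\ell_t$ lie in $[1-2\eta,1+2\eta]$.

The eigenvalues are continuous in time. So by \eqref{dclock}, the oscillation of $\log\ell$ at the point $t$ tends to zero as $t\to\infty$. Since $\ell_t\to0$, there is a time $t_1$ on either side of $t$ such that
$$
|\ell_u/\ell_t-1|\le2\eta\ \text{ for all } u \text{ between } t \text{ and } t_1,\qquad|\ell_{t_1}/\ell_t-1|\ge\eta/2 .
$$
Moreover $t_1\to\infty$ as $t\to\infty$. Put $B=100/\eta$ and count the eigenvalues in the intervals $(y-B\ell_t,y)$ and $(y,y+B\ell_t)$. By \eqref{dclock}, for large $t$ each count is within $2$ of $B$ at time $t$, and within $2$ of $B\ell_t/\ell_{t_1}$ at time $t_1$. So from the earlier of these times to the later one, either both counts increase or both decrease.

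But Dirichlet eigenvalues move to the left as time increases. If none of them passes through $y$, the first count cannot increase and the second cannot decrease. This proves the claim.

By monotonicity, $d_\pm(t'',y)\le d_\pm(t,y)\le d_\pm(t',y)$. By \eqref{dclock}, the outer terms are $(1+O(\eta))\ell_t$. Hence $x$ is a clock point. For $y=x$ the claim also gives
$$
\eps(x,r')=g_{t''}(x)\quad\text{with}\quad r'=\sigma_{t''}(x)=(1+O(\eta))s_t(x).
$$
Let $G_j(x)^2$ be the $j$-th term of \eqref{critS}, with $G_j\ge0$ and $G_{-1}=0$. Then \eqref{samp} holds for
$$
e(x,r)=G_{j-1}(x)+G_j(x)+G_{j+1}(x),\qquad2^{-j-1}<r\le2^{-j}.
$$
The functions $G_j$ are Lebesgue measurable, hence Borel after removal of a null set. Proposition~\ref{p2} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Suppose that $s_n(x)\to0$ and that \eqref{clock} holds along the integers. If $p_n(\lambda)=0$, then $K_{n+1}(\cdot,\lambda)=K_n(\cdot,\lambda)$, and the zeros of this polynomial are the other zeros of $p_n$. So the zeros of $p_n$ are the eigenvalues for one boundary condition at both times $n$ and $n+1$. One of them, $\lambda$, lies within $s_{n+1}(x)$ of $x$, and $s_n(\lambda)=s_{n+1}(\lambda)$. Hence $s_{n+1}(x)/s_n(x)\to1$. Since the gaps are monotone in $t$, the point $x$ is a clock point.

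At a clock point we therefore have $\eps_n(x)\le\eps_2^*(x,r)$ for $s_{n+1}(x)\le r\le s_n(x)$ and large $n$. So necessity follows from Proposition~\ref{p1}.

Conversely, by Egorov's theorem, Lemma~\ref{l1} and the first paragraph, almost every $x$ satisfying the three conditions is a clock point. Apply Proposition~\ref{p2} with $e(x,r)=\eps_n(x)$ for $s_{n+1}(x)<r\le s_n(x)$.
\end{proof}

\section{Appendix}

For $0\le\delta<r_0$ put $\rho_\delta=\max(\rho,\delta)$. Both lemmas use the bound
\begin{equation}\label{edge}
\int_{\{0<\rho_\delta\le r_0\}}\Im m(u+i\rho_\delta(u))\,du\lesssim1,
\end{equation}
which is uniform in $\delta$. To prove it, use the second inequality in \eqref{r0a} and change the order of integration. If $|u-y|\le\rho_\delta(u)/2$, then $\rho_\delta(y)/\rho_\delta(u)\in[1/2,3/2]$. So for fixed $y$, the integral of $1/\rho_\delta(u)$ over such $u$ is at most $3$. The variable $y$ ranges over a bounded set, which has finite measure $\mu$. This gives \eqref{edge}.

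\begin{proof}[Proof of Lemma \ref{l3}]
We have $v\kappa^2\le1/v$, and the integrals of $W(u+iv)$ in $u$ over a bounded interval are bounded for $v\le1$. Hence $\mathcal I_\delta<\infty$ for $\delta>0$. For the same reason, the term $r^{1/2}$ in \eqref{N} contributes $O(1)$ to the integral in the lemma.

Let $z=u+iv$ and $z'=x+ir$ belong to $\Omega$, and put $L=|z-x+ir|$. Move both points vertically to the height $\min(L,r_0)$. They stay in $\Omega$, where $|\partial_v\log\Im m|\le1/(16v)$, and they end at a bounded hyperbolic distance from each other. By Harnack's inequality,
$$
W_\delta(z')\lesssim\bigl(L^2/(vr)\bigr)^{1/8}\,W_\delta(z).
$$
Next,
$$
\int_0^\infty\!\!\int_\R\frac{v^{3/2}r^{1/2}}{L^2}\Bigl(\frac{L^2}{vr}\Bigr)^{1/8}\frac{dx\,dr}r
=Cv^{11/8}\int_0^\infty\frac{r^{3/8}}{(v+r)^{3/4}}\,\frac{dr}r=C'v .
$$
So the integral in the lemma is $\lesssim1+\iint_\Omega v\,\tk^2\,W_\delta\,du\,dv$. Finally, by Harnack's inequality and \eqref{edge},
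$$
\iint_{\Omega\cap\{v\le2\rho\}}\frac Wv\,du\,dv\lesssim\int_{\{0<\rho\le r_0\}}W(u+i\rho(u))\,du\lesssim1 .
$$
The lemma follows from the definition of $\tk$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
For $0<\delta<r_0$, the set $\Omega_\delta=\{\rho_\delta(u)<v<r_0\}$ is a finite union of polygons. Let $\Psi$ be a smooth real function in $\C^+$. Green's formula for the pair $v$, $\Psi$ gives
\begin{equation}\label{green}
\Bigl|\iint_{\Omega_\delta}v\,\Delta\Psi\,du\,dv-\int\Psi\,du\Bigr|\le\sqrt2\int v\,|\nabla\Psi|\,du+C_\Psi .
\end{equation}
Here $\Delta$ is the Laplacian, and the single integrals are taken along the lower boundary $v=\rho_\delta(u)<r_0$. The constant $C_\Psi$ comes from the upper boundary and does not depend on $\delta$.

Take $\Psi=-\log\Im m$. Then $\Delta\Psi=\kappa^2$ and $|\nabla\Psi|=\kappa$, so
$$
\iint_{\Omega_\delta}v\,\kappa^2\,du\,dv=-\int\log\Im m\,du+O(1).
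$$
This proves (i). Now assume that the left side is bounded. By \eqref{edge}, the integrals of $\log^+\Im m$ are bounded, and hence so are those of $\log^-\Im m$. On $E$ we have $\rho_\delta=\delta$. Fatou's lemma gives $\int_E\log^-w\,du<\infty$, which proves (ii).

For (iii), take $\Psi=W\log W$ with $W=\Im m$. Then $\Delta\Psi=\kappa^2W$, and $v|\nabla\Psi|\le W(1+|\log W|)/16$ by \eqref{r0a}. Also $W\log W\ge W|\log W|-1$. So \eqref{edge} and \eqref{green} show that $\int W|\log W|\,du$ is bounded uniformly in $\delta$.

The function $u\mapsto\mu(E\cap[u-\delta,u+\delta])/(2\delta)$ vanishes unless $\rho_\delta(u)=\delta$, and it is at most $\pi W(u+i\delta)$. These functions are therefore uniformly integrable. They converge weakly to $\mu|_E$ as $\delta\to0$, so $\mu|_E$ is absolutely continuous.
\end{proof}

\end{document}
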